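# The minimal control time of the Baouendi–Grushin heat equation from general open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Baouendi–Grushin heat equation is null-controllable in time $T$ from any open set that meets every horizontal fibre at Agmon distance less than $T$ from the singular set. Conversely, controllability fails if some fibre misses the closure of the control set up to Agmon distance $T$. The control set need not be connected or contain a curve crossing the domain. This closes the gap between the bounds of Duprez–Koenig and Dardé–Koenig–Royer, apart from grazing configurations, when the coefficient is analytic near its zero. The proof extends the uniform two-sided eigenfunction bounds of Laurent and Léautaud to complex frequencies.

## 1. Introduction

### 1.1 The problem

Let $Y$ be a smooth compact connected Riemannian manifold of dimension at least one, possibly with boundary. We consider an operator $L$ on $\Omega\times Y$, with Dirichlet conditions, in one of two settings.

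**(A)** $\Omega=(a,b)\ni0$ and $L=-\partial_x^2-q(x)^2\Delta_y$. The real function $q\in C^2([a,b])$ vanishes only at $0$, is analytic near $0$, and satisfies $q'(0)>0$. We put
$$d(x)=\frac1{q'(0)}\int_0^xq(s)\,ds .$$

**(B)** $\Omega$ is the unit ball of $\mathbb R^n$, $n\ge2$, and $L=-\Delta_x-|x|^2\Delta_y$. We put $d(x)=|x|^2/(2n)$.

In both cases $d$ is the normalized Agmon distance to $\{x=0\}$. The classical Grushin operator is (A) with $q(x)=x$, $\Omega=(-1,1)$ and $Y=[0,\pi]$.

Let $\omega$ be relatively open in $\Omega\times Y$. By duality, the equation $\partial_tf+Lf=\mathbf 1_\omega h$ is null-controllable in time $T$ with $L^2$ controls if and only if
$$\|e^{-TL}u_0\|_{L^2(\Omega\times Y)}\le C\,\|e^{-tL}u_0\|_{L^2((0,T)\times\omega)}\qquad\text{for all }u_0\in L^2. \tag{1}$$
Let $T_{\min}(\omega)\in[0,\infty]$ be the infimum of such times. The problem is to compute it. For $E\subset\overline\Omega\times Y$ define
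$$m_E(y)=\inf\{d(x):(x,y)\in E\},\qquad \tau(E)=\sup_{y\in Y}m_E(y),\qquad \inf\emptyset=\infty .$$

### 1.2 Previous results

*Product sets $\omega_x\times Y$.* Beauchard, Cannarsa and Guglielmi [BCG] discovered that the minimal time can be positive. Its value for one-dimensional $x$ was found in [BMM, BDE, ABM]. In setting (B) it was found by Dardé and Trabut [DT]. Vanlaere [V] added an inverse-square potential, and Huang, Wang and Yu [HWY] treated the whole space. For product sets the problem decouples under Fourier decomposition in $y$.

*Other sets, in dimension two.* Koenig [K] proved that $T_{\min}=\infty$ if $\omega$ misses a horizontal strip. Duprez and Koenig [DK] for $q=x$, and Dardé, Koenig and Royer [DKR] for general $q$, proved two bounds:

- An unobserved horizontal segment is an obstruction. In our notation, $T_{\min}(\omega)\ge\tau(\overline\omega)$.
- If $\omega$ contains a path $\gamma$ crossing the domain in the $y$ direction, then $T_{\min}(\omega)\le\max_\gamma d$.

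These bounds agree for special shapes, such as the region between two graphs. In general they differ, and the second says nothing when there is no crossing path.

Boulard, Hayat and Trélat [BHT] recently treated analytic coefficients depending on both variables. They obtain the exact time when $\omega$ is, near a singular circle, the complement of a thin collar between two graphs. For more general sets containing full annuli close to the circle on both sides, they obtain two bounds that need not agree. Their upper bound requires one common level of $d$ to be observed above every $y$.

### 1.3 New results

**Theorem 1.** *In settings (A) and (B), every open set $\omega\subset\Omega\times Y$ satisfies*
$$\tau(\overline\omega)\le T_{\min}(\omega)\le\tau(\omega).$$

The upper bound is the main result, and it is new already for the classical Grushin operator. The lower bound extends that of [DK, DKR] to higher dimensions.

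**Corollary 2.** *The formula*
$$T_{\min}(\omega)=\sup_{y\in Y}\ \inf\{d(x):(x,y)\in\omega\}$$
*holds in each of the following cases.*

1. *For every $s<\tau(\omega)$, the set $\{m_\omega>s\}$ has nonempty interior. This holds, for example, if $m_\omega$ is continuous.*
2. *$\omega=E_r$ is the open $r$-neighbourhood of an arbitrary nonempty set $E$, and $r>0$ lies outside a countable set depending on $E$.*

*Proof.* In case 1, $m_{\overline\omega}\ge s$ on the interior of $\{m_\omega>s\}$, so $\tau(\overline\omega)=\tau(\omega)$. In case 2, $\tau(E_{r'})\le\tau(\overline{E_r})\le\tau(E_r)$ for $r<r'$, and the monotone function $r\mapsto\tau(E_r)$ has at most countably many discontinuities. ∎

**Example.** For the classical operator, take two disjoint rectangles
$$\omega=\big((a_1,b_1)\times[0,y_1)\big)\cup\big((a_2,b_2)\times(y_2,\pi]\big),$$
with $0<a_1<b_1<a_2<b_2<1$ and $0<y_2<y_1<\pi$. Then $T_{\min}=a_2^2/2$, however small $y_1-y_2$ is. The results of §1.2 do not show that this time is finite. If a strip $(c,1)\times[0,\pi]$ with $c>b_2$ is added, they give $a_2^2/2\le T_{\min}\le c^2/2$, and the true value is still $a_2^2/2$.

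We do not decide controllability at the critical time, or the exact time in the grazing case $\tau(\overline\omega)<\tau(\omega)$. Some exception of the latter kind is unavoidable, since deleting one fibre from $\omega$ makes $\tau(\omega)$ infinite without changing $T_{\min}$. Also, [DKR] does not require analyticity and [BHT] does not require separated variables, whereas we use both.

### 1.4 Method

Laurent and Léautaud [LL] show that one-dimensional semiclassical eigenfunctions have exactly the exponential size predicted by the Agmon distance, uniformly in the energy. For the lower bound they combine a sharp Gronwall estimate in the forbidden region with a rough one across the turning points.

In Section 2 we run this argument along complex paths, for complex frequencies. The resulting lower bound lets us *divide* by an eigenfunction holomorphically. In Section 3 this gives an operator that moves an observation from a point $x$ to a fixed point $x_\circ$. The operator is an integral in $t$ and is **differential in $y$**, so observations made at different $x$ over different parts of $Y$ can be patched together. Uniformity in the energy makes the constants good enough for an iteration in the style of [LR, M], carried out in Section 4.

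Holomorphic dependence on the frequency was used in [K, DK, DKR] to prove negative results, and Section 5 follows their strategy. Splittings into slowly and rapidly decaying modes also appear in [BHT, HWY]. Sections 2–5 treat (A), and Section 6 treats (B).

### 1.5 Notation

Multiplying the metric of $Y$ by a constant, we assume $q'(0)=1$. Let $\Lambda=\sqrt{-\Delta_y}$, with a real orthonormal eigenbasis $\Lambda e_\ell=\nu_\ell e_\ell$.

For $\nu\ge0$, let $\lambda_0(\nu)<\lambda_1(\nu)<\cdots$ be the Dirichlet eigenvalues of $H_\nu=-\partial_x^2+\nu^2q^2$, with normalized real eigenfunctions $\varphi_{k,\nu}$. The harmonic approximation [S] gives, for each fixed $k$,
$$\lambda_k(\nu)/\nu\longrightarrow\mu_k:=2k+1\qquad(\nu\to\infty). \tag{2}$$
A *solution* means a finite sum
$$u(t,x,y)=\sum_{k,\ell}c_{k\ell}\,e^{-t\lambda_k(\nu_\ell)}\varphi_{k,\nu_\ell}(x)e_\ell(y).$$
By density, it suffices to prove (1) for these.

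## 2. Two-sided Agmon bounds at complex frequency

For $(\lambda,\eta)\in\mathbb C^2$, let $\phi(x)=\phi(x;\lambda,\eta)$ solve
$$-\phi''+\eta^2q^2\phi=\lambda\phi,\qquad\phi(a)=0,\quad\phi'(a)=1 .$$
The function $\mathcal W(\lambda,\eta)=\phi(b;\lambda,\eta)$ is entire. For $\eta\ge0$, its zeros in $\lambda$ are the $\lambda_k(\eta)$, and they are simple.

**Lemma 3.** *There are constants $N_0,C$ with the following property. Suppose that $\mathcal W(\lambda,\eta)=0$ and*
$$N:=|\eta|\ge N_0,\qquad\operatorname{Re}\eta\ge N^{3/4},\qquad|\lambda/\eta|\le N^{1/10}.$$

*(a) The distance from $\lambda/\eta$ to $\{\mu_k:k\ge0\}$ is at most $CN^{-3/10}$.*

*(b) Let $\mathcal K\subset\Omega\setminus\{0\}$ be compact. If $N$ is large enough in terms of $\mathcal K$, then for all $x\in\mathcal K$ and $x'\in\Omega$ we have $\phi(x)\neq0$ and*
$$\Big|\frac{\phi(x')}{\phi(x)}\Big|\le\exp\Big((d(x)-d(x'))\operatorname{Re}\eta+CN^{1/5}\Big). \tag{3}$$

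*Proof.* Put $\mu=\lambda/\eta$ and $M=N^{1/10}$. The map $z(x)=\operatorname{sgn}(x)\sqrt{2d(x)}$ is a $C^3$ diffeomorphism, analytic near $0$, with $zz'=q$ and $z'(0)=1$. Writing $\phi=(z')^{-1/2}\psi(z)$ gives
$$\psi_{zz}=(\eta^2z^2-\lambda\rho_0+\rho_1)\psi,\qquad \rho_0=(z')^{-2},\quad \rho_1=-(z')^{-3/2}\big((z')^{-1/2}\big)''.$$
As functions of $z$, $\rho_0$ and $\rho_1$ are continuous, and $\rho_0(0)=1$. They are holomorphic near a fixed disc $|z|\le\sqrt{2d_0}$, where $0<d_0<\min(d(a),d(b))$. Hence so is $\psi$.

In the variable $\zeta=\sqrt\eta\,z$, the equation becomes
$$\psi_{\zeta\zeta}=(\zeta^2-\beta)\psi,\qquad\beta=\mu\rho_0-\rho_1/\eta. \tag{4}$$
We have $|\beta|\le CM$ everywhere, and $|\beta-\mu|\le CN^{-3/10}$ for $|\zeta|\le2M$.

*Step 1: the sharp estimate in the forbidden region.* We treat the side $x>0$; the other side is symmetric. Put $\xi=\zeta^2/2$. We let $\xi$ range over the segment $(0,d(b)\eta]$, where $\xi=\eta d(x)$, and over the half-disc $\{\operatorname{Re}\xi>0,\ |\xi|\le d_0N\}$.

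Define $\psi_\pm$ by $\psi=\psi_-+\psi_+$ and $\psi_\zeta=\zeta(\psi_+-\psi_-)$. Then (4) reads
$$\partial_\xi\psi_\pm=\pm(\psi_\pm+E),\qquad E=\frac{(1-\beta)\psi_--(1+\beta)\psi_+}{4\xi}, \tag{5}$$
and $|E|\le CM(|\psi_-|+|\psi_+|)/|\xi|$.

Call a polygonal path *good* if it starts at $d(b)\eta$ and its unit tangent, written $-e$, satisfies $|\xi|\operatorname{Re}e\ge M^2/2$. On a good path, for $N_0$ large,
$$|E|\le\tfrac18(\operatorname{Re}e)(|\psi_-|+|\psi_+|).$$
The ratio $\varrho=\psi_+/\psi_-$ satisfies $\partial_\xi\varrho=2\varrho+(1+\varrho)E/\psi_-$. With $\sigma$ denoting arclength,
$$\frac{d|\varrho|}{d\sigma}\le(\operatorname{Re}e)\Big(-2|\varrho|+\tfrac18(1+|\varrho|)^2\Big).$$
The Dirichlet condition gives $|\varrho|=1$ at the start, and $\psi_-,\psi_+$ never vanish together. Therefore $\psi_-\ne0$ and $|\varrho|\le1$ along the whole path. It follows that $d|\varrho|/d\sigma\le-2(\operatorname{Re}e)(|\varrho|-\frac14)$. Thus $|\varrho|\le\frac12$ once $\operatorname{Re}\xi$ has decreased by $1$, and from then on $|\psi|\ge\frac12|\psi_-|$. By (5) we also have
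$$\Big|\frac d{d\sigma}\big(\log|\psi_-|+\operatorname{Re}\xi\big)\Big|\le\min\Big(\frac{CM}{|\xi|},\ \frac14\operatorname{Re}e\Big). \tag{6}$$

We use two paths:

- $\gamma_1$ follows the segment from $d(b)\eta$ towards $0$ until $\operatorname{Re}\xi=M^2/2$.
- $\gamma_2$ has successive vertices $d(b)\eta$, $\ d_0\eta$, $\ \frac12d_0\operatorname{Re}\eta$, $\ M^2/2$.

Both are good. On their radial pieces, $|\xi|\operatorname{Re}e=\operatorname{Re}\xi$. On the middle piece of $\gamma_2$,
$$|\xi|\operatorname{Re}e\ge\frac{d_0\operatorname{Re}\eta}2\cdot\frac{\operatorname{Re}\eta}{2N}\ge\frac{d_0}4N^{1/2}.$$
On both paths $\int|d\xi|/|\xi|\le C\log N$. By (6), $\log|\psi_-|+\operatorname{Re}\xi$ is constant on $\gamma_1\cup\gamma_2$ up to an error $O(M\log N)=O(M^2)$.

*Step 2: the rough estimate across the well.* Let $c=M|\psi(0)|+|\psi_\zeta(0)|>0$. Along the radii of the disc $|\zeta|\le M$, the logarithmic derivative of $M|\psi|+|\psi_\zeta|$ is $O(M)$, by (4). So this quantity equals $c\,e^{O(M^2)}$ throughout the disc. The path $\gamma_2$ ends at $\zeta=M$, so
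$$|\psi_-|=c\,e^{-\operatorname{Re}\xi+O(M^2)}\quad\text{on }\gamma_1\cup\gamma_2 .$$

The part of the segment $(0,d(b)\eta]$ not yet covered has $|\xi|\ge M^2/2\ge\operatorname{Re}\xi$. There, by (5), the logarithmic derivative of $|\psi_-|+|\psi_+|$ is at most $\operatorname{Re}\eta/N+CM/|\xi|$ in modulus. Its integral is $O(M^2)$.

Consequently $|\phi(x')|\le c\,e^{-d(x')\operatorname{Re}\eta+CM^2}$ on all of $\Omega$, with the same $c$ on both sides of $0$. For large $N$, the points of $\mathcal K$ lie on the part of $\gamma_1$ (or its left analogue) where $|\psi|\ge\frac12|\psi_-|$. So $|\phi(x)|\ge c\,e^{-d(x)\operatorname{Re}\eta-CM^2}$ on $\mathcal K$. This proves (b).

*Step 3: the eigenvalue.* The real interval $M\le\zeta\le2M$ is part of $\gamma_2$. The second bound in (6) gives, for $\frac32M\le\zeta\le2M$,
$$|\psi|+|\psi_\zeta|\le CMe^{-3M^2/8}\|\psi\|_{L^2(M,M+1)} ,$$
and the same holds on the left. Let $\chi(\zeta)$ be a cutoff with bounded derivatives, supported in $(-2M,2M)$ and equal to $1$ on $[-\frac32M,\frac32M]$. On the real $\zeta$-axis, (4) yields
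$$\|(-\partial_\zeta^2+\zeta^2-\mu)(\chi\psi)\|_{L^2(\mathbb R)}\le CN^{-3/10}\|\chi\psi\|_{L^2(\mathbb R)} .$$
The harmonic oscillator is self-adjoint with spectrum $\{\mu_k\}$, which proves (a). ∎

Define
$$S_J=\{\eta:|\eta|>J^{11},\ \operatorname{Re}\eta>|\eta|^{3/4}\},\qquad G_R=\{\lambda:|\lambda|\ge R,\ \operatorname{Re}\lambda\ge|\lambda|^{4/5}\}.$$
"Holomorphic on $G_R$" means continuous on $G_R$ and holomorphic in its interior.

**Lemma 4.** *Let $J$ be a large integer, $R=J^{13}$ and $0\le k\le J$. The following hold with constants independent of $J$ and $k$.*

*(i) The function $\lambda_k$ extends holomorphically to $S_J$. Each pair $(\lambda_k(\eta),\eta)$ satisfies the hypotheses of Lemma 3, and*
$$|\lambda_k(\eta)-\mu_k\eta|\le C|\eta|^{7/10}.$$

*(ii) There is a holomorphic map $\eta_k:G_R\to S_J$ with $\lambda_k(\eta_k(\lambda))=\lambda$ and*
$$|\eta_k(\lambda)-\lambda/\mu_k|\le C|\lambda|^{7/10}.$$
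*For real $\nu\ge2R$ we have $\eta_k(\lambda_k(\nu))=\nu$.*

*(iii) On $G_R$ we have $|\eta_k|\le2|\lambda|$, and $|\eta_k^2-\eta_l^2|\ge1$ for $l\le J$, $l\ne k$.*

*Proof.* (i) If $\eta\in S_J$ and $|\mu-\mu_k|\le\frac12$, then $|\mu|\le|\eta|^{1/10}$. By Lemma 3(a), the function $\mu\mapsto\mathcal W(\mu\eta,\eta)$ has no zero on the circle $|\mu-\mu_k|=\frac12$. Since $S_J$ is connected, the number of zeros inside is constant, and by (2) it equals one. This zero is holomorphic in $\eta$. For real $\eta$ it is $\lambda_k(\eta)/\eta$, which is continuous and cannot cross the circle. Lemma 3(a) gives the estimate.

(ii) Put $\eta^0=\lambda/\mu_k$. Since $\mu_k\le4J$, we have $|\eta^0|\ge J^{12}/4$ and
$$\operatorname{Re}\eta^0\ge|\eta^0|^{4/5}(4J)^{-1/5}\ge4|\eta^0|^{3/4}.$$
So the disc $|\eta-\eta^0|\le|\eta^0|^{3/4}$ lies in $S_J$. On this disc,
$$\lambda_k(\eta)-\lambda=\mu_k(\eta-\eta^0)+O(|\eta^0|^{7/10}).$$
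By Rouché's theorem there is exactly one zero $\eta_k(\lambda)$. It is simple, hence holomorphic in $\lambda$, and it satisfies the stated bound. If $\lambda=\lambda_k(\nu)$ with $\nu\ge2R$, then by (i) $\lambda\in G_R$ and $\nu$ lies in the disc. So $\nu=\eta_k(\lambda)$.

(iii) The first bound follows from (ii). Also $|\eta_k-\eta_l|\ge c|\lambda|J^{-2}-C|\lambda|^{7/10}\ge1$, because $|\lambda|^{3/10}\ge J^{3.9}$. Finally $\operatorname{Re}(\eta_k+\eta_l)\ge1$. ∎

Integrating the square of (3) in $x'$ gives in particular, for $J$ large in terms of $\mathcal K$,
$$|\varphi_{k,\nu}(x)|\ge e^{-d(x)\nu-C\nu^{3/10}}\qquad(x\in\mathcal K,\ k\le J,\ \nu>J^{11}). \tag{7}$$

The next lemma converts holomorphic symbols into time integrals. Put $g(\lambda)=\exp(-\lambda^{9/10})$.

**Lemma 5.** *Let $R\ge10$ and $0<S\le S_0$. Let $F$ be holomorphic on $G_R$, with $|F(\lambda)|\le\exp(C_0|\lambda|^{7/10})$. There is a continuous function $f$ on $[0,S]$ such that $|f|\le Ce^{S_0R}$ and*
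$$\Big|g(\lambda)F(\lambda)-\int_0^Sf(t)e^{-t\lambda}dt\Big|\le Ce^{S_0R}e^{-S\lambda}\qquad\text{for real }\lambda\ge2R .$$
*The constant $C$ depends only on $C_0$ and $S_0$.*

*Proof.* Orient $\Gamma=\partial G_R$ upwards. We have $|g(\zeta)|\le e^{-c|\zeta|^{9/10}}$ on $G_R$, and $\operatorname{Re}\zeta\le R+|\zeta|^{4/5}$ on $\Gamma$. Hence
$$\int_\Gamma|gF|\,e^{S_0\operatorname{Re}\zeta}\,|d\zeta|\le Ce^{S_0R}.$$
Set $f(t)=\frac1{2\pi i}\int_\Gamma(gF)(\zeta)e^{t\zeta}d\zeta$. Then
$$\int_0^Sf(t)e^{-t\lambda}dt=\frac1{2\pi i}\int_\Gamma(gF)(\zeta)\,\frac{1-e^{S(\zeta-\lambda)}}{\lambda-\zeta}\,d\zeta .$$
By Cauchy's formula, the term $1$ contributes $(gF)(\lambda)$. The other term has the required bound because $|\lambda-\zeta|\ge1$. ∎

## 3. Patching the observations

Fix $T>\tau(\omega)$. For each $y$ there is $x\ne0$ with $(x,y)\in\omega$ and $d(x)<T$. By compactness there are finitely many points $x_j\ne0$, and nonempty open sets $B_j$ covering $Y$, such that $\{x_j\}\times\overline{B_j}\subset\omega$ and $d(x_j)<T$.

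Number them so that $d(x_1)$ is largest. Choose $x_*$ slightly farther from $0$ than $x_1$, so that $\{x_*\}\times\overline{B_1}\subset\omega$ and $d(x_*)<T$. Choose $x_\circ$ strictly between $x_1$ and $x_*$, and put $D=d(x_\circ)$. There are then $\delta>0$ and small compact intervals $A_j,A_*\subset\Omega\setminus\{0\}$ around $x_j,x_*$ such that
$$A_j\times\overline{B_j}\subset\omega,\qquad A_*\times\overline{B_1}\subset\omega,$$
$$d\le D\ \text{ on }A_j,\qquad d\ge D+4\delta\ \text{ on }A_*,\qquad D+4\delta<T.$$

For a solution $u$, write
$$\mathcal O=\|u\|_{L^2((0,T)\times\omega)},\qquad X_s(t)=\|e^{-s\Lambda}u(t)\|_{L^2(\Omega\times Y)}.$$
Constants below may depend on this geometry, but not on $u$, $\varepsilon$ or $J$.

**Proposition 6.** *For every $K>0$ there are $C,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $0\le t_0\le\delta$,*
$$X_{D+\delta}(t_0+\varepsilon)\le e^{C\varepsilon^{-14}}\big(\mathcal O+X_K(t_0)\big).$$

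*Proof.* Put $J=\lceil(K+1)/\varepsilon\rceil$, $R=J^{13}$ and $t_1=t_0+\varepsilon$. We take $\varepsilon_0<\delta$ small, so that $J$ is large. The letter $Q$ denotes any factor of the form $\exp(CJ^{14})$.

*Step 1: reduction to the first $J$ branches.* Split $u=v+w$, where $v$ contains the modes with $k<J$ and $\nu_\ell\ge J^{14}$.

Consider a mode of $w$, with frequency $\nu$ and eigenvalue $\lambda$. Either $\nu<J^{14}$, or $\lambda\ge\lambda_J(\nu)\ge J\nu$ by Lemma 4(i), and then $\varepsilon\lambda\ge(K+1)\nu$. In both cases $(1+\nu)^{2J}e^{-\varepsilon\lambda}\le Qe^{-K\nu}$. Hence
$$\|(1+\Lambda)^{2J}w(t)\|\le QX_K(t_0)\qquad(t\ge t_1). \tag{8}$$

For $0<h\le\varepsilon$, let $\mathcal C_h$ be the product of $(t_1-h,T)$ with the $h$-neighbourhood of $A_j\times\overline{B_j}$. These cylinders lie in $(0,T)\times\omega$, and the equation is uniformly parabolic on them. Local $L^2$ parabolic regularity, which holds up to the Dirichlet boundary of $Y$, gives for every solution $\tilde u$
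$$\|\Delta_y\tilde u\|_{L^2(\mathcal C_h)}\le C(h'-h)^{-2}\|\tilde u\|_{L^2(\mathcal C_{h'})}\qquad(0<h<h'\le\varepsilon).$$
Each $\Delta_y^pu$ is again a solution, so we can iterate with increments $\varepsilon/J$. The total factor is at most $(CJ^2/\varepsilon^2)^J\le Q$. With (8), this gives
$$\|\Delta_y^pv\|_{L^2((t_1,T)\times A_j\times B_j)}\le Q\big(\mathcal O+X_K(t_0)\big)\qquad(0\le p<J). \tag{9}$$

*Step 2: the transfer operator.* Fix $k<J$ and $x\in A_j$, and put $s=(D-d(x))/\mu_k\in[0,D]$. For $\lambda\in G_R$, define $F_{k,p}(\lambda,x)$ as the coefficients of a polynomial in $X$:
$$\sum_{p<J}F_{k,p}(\lambda,x)X^p
=e^{s\lambda}\,\frac{\phi(x_\circ;\lambda,\eta_k(\lambda))}{\phi(x;\lambda,\eta_k(\lambda))}\prod_{l<J,\ l\ne k}\frac{X-\eta_l(\lambda)^2}{\eta_k(\lambda)^2-\eta_l(\lambda)^2}. \tag{10}$$
They are holomorphic on $G_R$ by Lemmas 3(b) and 4. By the same lemmas, the factor before the product has modulus at most
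$$\exp\Big((D-d(x))\operatorname{Re}\big(\lambda/\mu_k-\eta_k(\lambda)\big)+C|\lambda|^{1/5}\Big)\le e^{C|\lambda|^{7/10}}.$$
The coefficients of the product are at most $(1+4|\lambda|^2)^J$ in modulus, and $J\le|\lambda|^{1/13}$. So $|F_{k,p}|\le\exp(C_0|\lambda|^{7/10})$, with $C_0$ independent of $J,k,p,x$.

Apply Lemma 5 with $S=D+2\delta-s$ and $S_0=T$. This gives functions $f_{k,p}(t,x)$ bounded by $Q$.

Consider a mode of $v$ with index $k'$, frequency $\nu$ and eigenvalue $\lambda=\lambda_{k'}(\nu)$. We have $\lambda\ge\nu-C\nu^{7/10}\ge2R$ and $\nu=\eta_{k'}(\lambda)$. So at $X=\nu^2$ the product in (10) equals $1$ if $k'=k$, and $0$ otherwise. Consequently
$$\sum_{p<J}\nu^{2p}\int_0^Sf_{k,p}(t,x)e^{-(t+s)\lambda}dt\ \varphi_{k',\nu}(x)
=\mathbf 1_{k'=k}\,g(\lambda)\varphi_{k,\nu}(x_\circ)+r\,\varphi_{k',\nu}(x), \tag{11}$$
where the scalar $r=r(k,k',\nu,x)$ satisfies
$$|r|\le CJ\nu^{2J}e^{TR}e^{-(D+2\delta)\lambda}\le e^{-(D+3\delta/2)\nu}. \tag{12}$$
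The last inequality holds for large $J$ because $J\le\nu^{1/14}$ and $R\le\nu^{13/14}$.

Multiply (11) by $c_{k'\ell}e^{-t_1\lambda}e_\ell(y)$ and sum over the modes of $v$. We obtain
$$\sum_{p<J}\int_0^Sf_{k,p}(t,x)\,(-\Delta_y)^pv(t_1+s+t,x,y)\,dt=h_k(y)+r_k(x,y), \tag{13}$$
where
$$h_k=\sum_{\nu_\ell\ge J^{14}}c_{k\ell}\,e^{-t_1\lambda_k(\nu_\ell)}g(\lambda_k(\nu_\ell))\,\varphi_{k,\nu_\ell}(x_\circ)\,e_\ell .$$
The left side of (13) is local in $y$, and $h_k$ depends on neither $x$ nor $j$. The times occurring in (13) lie between $t_1$ and $t_1+D+2\delta<T$.

*Step 3: summation over the cover.* Let $Z=\|e^{-(D+\delta)\Lambda}v(t_1)\|$. By (12), orthogonality in $y$, and the Cauchy–Schwarz inequality in $k'$,
$$\|r_k\|_{L^2(A_j\times Y)}\le J^{1/2}e^{-\delta J^{14}/2}Z .$$
Taking the $L^2(A_j\times B_j)$ norm in (13) and using (9), we get
$$\|h_k\|_{L^2(B_j)}\le Q\big(\mathcal O+X_K(t_0)\big)+CJ^{1/2}e^{-\delta J^{14}/2}Z. \tag{14}$$

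For the modes of $v$ we have $\lambda^{9/10}\le(5J\nu)^{9/10}\le C\nu^{27/28}$. With (7), this gives $|g(\lambda)\varphi_{k,\nu}(x_\circ)|\ge e^{-(D+\delta)\nu}$ for large $J$. Since the $B_j$ cover $Y$,
$$Z^2\le\sum_{k<J}\|h_k\|^2_{L^2(Y)}\le\sum_{k<J}\sum_j\|h_k\|_{L^2(B_j)}^2 .$$
Insert (14). For large $J$ the terms containing $Z$ are absorbed by the left side, so $Z\le Q(\mathcal O+X_K(t_0))$. Finally $X_{D+\delta}(t_1)\le Z+\|w(t_1)\|$, and (8) completes the proof. ∎

## 4. Proof of the upper bound

It remains to remove the term $X_K$. We use the interpolation inequality of Lebeau and Robbiano [LR]; see also [LRL, §5]. Let $B\subset Y$ be nonempty and open, and let $\delta>0$. There are $C>0$ and $\theta\in(0,1)$ such that
$$\|F\|_{H^1((\delta/3,2\delta/3)\times Y)}\le C\|\partial_sF(0,\cdot)\|_{L^2(B)}^{\theta}\,\|F\|_{H^1((0,\delta)\times Y)}^{1-\theta}$$
for every smooth $F$ with $(\partial_s^2+\Delta_y)F=0$ that vanishes at $s=0$ and on $\partial Y$. Taking $F=\Lambda^{-1}\sinh(s\Lambda)f$ gives, for finite sums $f$ of eigenfunctions,
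$$\|f\|_{L^2(Y)}\le C\|f\|_{L^2(B)}^\theta\,\|e^{\delta\Lambda}f\|_{L^2(Y)}^{1-\theta}. \tag{15}$$

**Proposition 7.** *There are $K,C>0$ and $\theta\in(0,1)$ such that, for $0<\varepsilon\le1$ and $0\le t\le T-2\varepsilon$,*
$$X_K(t+2\varepsilon)\le e^{C\varepsilon^{-2}}\,\mathcal O^\theta\,X_{D+\delta}(t)^{1-\theta}.$$

*Proof. Step 1: an Agmon estimate.* We claim that every normalized eigenfunction $\varphi$ of $H_\nu$, with eigenvalue $\lambda$, satisfies
$$\|\varphi\|_{L^2(A_*)}\le2e^{-(D+2\delta)\nu+C\sqrt\lambda}. \tag{16}$$
Define $\gamma\in(0,1)$ by $(1-\gamma)(D+4\delta)=D+3\delta$. Choose $\alpha>0$ so small that $d\le\delta$ on $P=\{\gamma q^2<2\alpha^2\}$.

If $\lambda\ge\alpha^2\nu^2$, then (16) is trivial for $C$ large. Otherwise put $\tilde\varphi=e^{(1-\gamma)\nu d}\varphi$. Agmon's identity
$$\int|\tilde\varphi'|^2+\int\big((2\gamma-\gamma^2)\nu^2q^2-\lambda\big)\tilde\varphi^2=0$$
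gives $\int(\gamma q^2-\alpha^2)\tilde\varphi^2\le0$. Hence $\int_{\Omega\setminus P}\tilde\varphi^2\le\int_P\tilde\varphi^2\le e^{2\delta\nu}$. Since $(1-\gamma)d\ge D+3\delta$ on $A_*$, (16) follows.

The eigenvalues of $H_\nu$ dominate those of $H_0$. Therefore $\sum_ke^{2C\sqrt{\lambda_k(\nu)}-2\varepsilon\lambda_k(\nu)}\le e^{C'/\varepsilon}$, uniformly in $\nu$. By (16) and the Cauchy–Schwarz inequality in $k$,
$$\|e^{\delta\Lambda}u(t')\|_{L^2(A_*\times Y)}\le e^{C/\varepsilon}X_{D+\delta}(t)\qquad(t'\ge t+\varepsilon).$$
Apply (15) with $B=B_1$ to $u(t',x,\cdot)$, and integrate in $(t',x)$ using Hölder's inequality. This gives
$$\|u\|_{L^2((t+\varepsilon,t+2\varepsilon)\times A_*\times Y)}\le e^{C/\varepsilon}\,\mathcal O^\theta X_{D+\delta}(t)^{1-\theta}. \tag{17}$$

*Step 2: rough observability from a strip.* We show that, for some $K$, all $\nu\ge0$ and all finite sums $h$ of eigenfunctions of $H_\nu$,
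$$\|e^{-\varepsilon H_\nu}h\|_{L^2(\Omega)}\le e^{K\nu+C\varepsilon^{-2}}\|e^{-tH_\nu}h\|_{L^2((0,\varepsilon)\times A_*)}. \tag{18}$$
Applying this to each $e_\ell$-component of $u(t+\varepsilon)$ and using (17) proves the proposition.

Let $\mathsf s(x,x';\lambda)$ solve $-\mathsf s''+\nu^2q^2\mathsf s=\lambda\mathsf s$ in the variable $x'$, with $\mathsf s=0$ and $\mathsf s'=1$ at $x'=x$. For any solution $\varphi$ of the same equation, constancy of the Wronskian gives $\varphi(x)=\varphi(x')\mathsf s'-\varphi'(x')\mathsf s$. Integrate in $x'$ against a test function $\chi$ of integral one supported inside $A_*$:
$$\varphi(x)=\int_{A_*}\kappa(x,x';\lambda)\varphi(x')\,dx',\qquad\kappa=2\chi\mathsf s'+\chi'\mathsf s .$$
The kernel $\kappa$ is entire in $\lambda$. By Gronwall's lemma, $|\kappa|\le Ce^{K(\nu+\sqrt{|\lambda|})}$ for some $K$.

Take a nonnegative function of Gevrey class $3/2$, supported in $(0,1)$, with integral one. Its Laplace transform $\Theta$ satisfies
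$$|\Theta(\lambda)|\le Ce^{\max(0,-\operatorname{Re}\lambda)-c|\lambda|^{2/3}}\ \text{ on }\mathbb C,\qquad\Theta(\lambda)\ge e^{-\lambda}\ \text{ for }\lambda\ge0 .$$
Note that $K|\lambda|^{1/2}-\frac c2|\varepsilon\lambda|^{2/3}\le C\varepsilon^{-2}$. By the Paley–Wiener theorem, $\Theta(\varepsilon\lambda)\kappa(x,x';\lambda)$ is the Laplace transform of a function $\mathsf k(t,x,x')$ supported in $0\le t\le\varepsilon$, with $|\mathsf k|\le e^{K\nu+C\varepsilon^{-2}}$. Expanding $h$ in eigenfunctions gives
$$\big(\Theta(\varepsilon H_\nu)h\big)(x)=\int_0^\varepsilon\!\!\int_{A_*}\mathsf k(t,x,x')\,(e^{-tH_\nu}h)(x')\,dx'dt .$$
Since $\|e^{-\varepsilon H_\nu}h\|\le\|\Theta(\varepsilon H_\nu)h\|$, this proves (18). ∎

**Conclusion.** If $\mathcal O=0$, Proposition 7 gives $u=0$. Otherwise set
$$\mathcal N(t)=\log\big(1+X_{D+\delta}(t)/\mathcal O\big).$$
Take $K$ from Proposition 7, and apply Proposition 6 with $t_0=t+2\varepsilon$. For small $\varepsilon$ and $t+3\varepsilon\le\delta$, the two propositions give
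$$\mathcal N(t+3\varepsilon)\le C\varepsilon^{-14}+(1-\theta)\mathcal N(t).$$
Fix a small $t_*\in(0,\delta]$, independent of $u$. Use this inequality with $t=t_*/(i+1)$ and $t+3\varepsilon=t_*/i$, for $i=1,2,\dots$. For each fixed $u$, the function $\mathcal N$ is bounded on $[0,t_*]$. Therefore
$$\mathcal N(t_*)\le C\sum_{i\ge1}(1-\theta)^{i-1}i^{28},$$
and the right side is finite and independent of $u$. Thus $X_{D+\delta}(\delta)\le C\mathcal O$.

Since $T-\delta>D+\delta$, (2) gives $(T-\delta)\lambda_0(\nu)\ge(D+\delta)\nu-C$ for all $\nu\ge0$. Hence
$$\|u(T)\|\le CX_{D+\delta}(\delta)\le C\mathcal O .$$
This is (1), so $T_{\min}(\omega)\le\tau(\omega)$. ∎

## 5. Proof of the lower bound

We follow the strategy of [K, DK, DKR], with Runge's theorem replaced by a duality argument that works in any dimension. The letters $D,\delta,x_\circ$ are chosen afresh.

Suppose that $T<\tau(\overline\omega)$ and that (1) holds. There are $y_0\in Y$ and $D>T$ such that the compact set $\{d\le D\}\times\{y_0\}$ misses $\overline\omega$. So there is a small open coordinate ball $B\subset Y\setminus\partial Y$ with
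$$\omega\subset(\{d>D\}\times Y)\cup(\Omega\times(Y\setminus B)). \tag{19}$$
Put $\delta=(D-T)/4$ and $S_1=D+T+\max d$. Fix $x_\circ\in\Omega\setminus\{0\}$ and a large $R$. For $\eta\in G_R$ define
$$F_{t,x}(\eta)=e^{-t(\lambda_0(\eta)-\eta)}\,e^{(d(x)-d(x_\circ))\eta}\,\frac{\phi(x;\lambda_0(\eta),\eta)}{\phi(x_\circ;\lambda_0(\eta),\eta)} .$$
By (3) and Lemma 4(i), $|F_{t,x}(\eta)|\le e^{C|\eta|^{7/10}}$, uniformly in $(t,x)\in[0,T]\times\Omega$.

Let $h$ be a finite sum of the $e_\ell$ with $\nu_\ell\ge2R$, and put $U(s)=e^{-s\Lambda}h$. Then
$$u(t,x,\cdot)=(gF_{t,x})(\Lambda)\,U(t+d(x))$$
is a solution. It satisfies three estimates.

- If $d(x)>D$, then $\|u(t,x,\cdot)\|_{L^2(Y)}\le C\|U(D)\|$, because $gF_{t,x}$ is bounded.
- Lemma 5 with $S=S_0=D$ writes $u(t,x,\cdot)$ as $\int_0^Df_{t,x}(s)U(s+t+d(x))\,ds$ plus an error of norm at most $C\|U(D)\|$. So for all $x$,
$$\|u(t,x,\cdot)\|_{L^2(Y\setminus B)}\le C\|U\|_{L^2((0,S_1)\times(Y\setminus B))}+C\|U(D)\| .$$
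- Apply (3) with $x'=x_\circ$ and $x$ in a compact set of positive measure on which $0<d\le\delta/2$. By Lemma 4(i) and orthogonality in $y$, we get $\|u(T)\|\ge c\|U(T+\delta)\|$.

With (1) and (19), these give
$$\|U(T+\delta)\|\le C\|U\|_{L^2((0,S_1)\times(Y\setminus B))}+C\|U(D)\|. \tag{20}$$
The finitely many frequencies below $2R$ are controlled by $\|U(D)\|$, so (20) holds for all finite sums $h$.

Let $\mathcal B$ be a small closed coordinate ball in $(T+\delta,T+2\delta)\times B$, and let
$$\mathcal E=\big((0,S_1)\times(Y\setminus B)\big)\cup\big((D-\delta,D)\times Y\big).$$
Since $\|U(s)\|$ is nonincreasing, (20) implies $\|U\|_{L^2(\mathcal B)}\le C\|U\|_{L^2(\mathcal E)}$. By the Hahn–Banach theorem there is $\sigma_0\in L^2(\mathcal E)$, extended by zero, such that $\sigma=\mathbf 1_{\mathcal B}-\sigma_0$ annihilates every such $U$. In terms of the coefficients of $\sigma$ in the basis $(e_\ell)$,
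$$\int\sigma_\ell(s)e^{-s\nu_\ell}ds=0\quad\text{for all }\ell. \tag{21}$$

Define $w=\sum_\ell w_\ell(s)e_\ell(y)$, where
$$w_\ell(s)=-\frac1{2\nu_\ell}\int e^{-\nu_\ell|s-s'|}\sigma_\ell(s')\,ds'\qquad\text{if }\nu_\ell>0,$$
and $w_\ell(s)=\int_{-\infty}^s(s-s')\sigma_\ell(s')\,ds'$ if $\nu_\ell=0$. Then $w\in L^2_{\rm loc}(\mathbb R\times Y)$ and $(\partial_s^2+\Delta_y)w=\sigma$. By (21), $w=0$ for $s<0$.

The function $w$ is harmonic on the connected open set $((-\infty,D-\delta)\times B)\setminus\mathcal B$. By unique continuation it vanishes there. Now test the equation against a function in $C_c^\infty((-\infty,D-\delta)\times B)$ that equals $1$ near $\mathcal B$. We find that $\mathcal B$ has volume zero, a contradiction. This completes the proof of Theorem 1 in setting (A). ∎

## 6. The ball

Rescale the metric of $Y$ so that $L=-\Delta_x+q^2\Lambda^2$ with $q=|x|/n=|\nabla d|$. The operator $H_\nu=-\Delta_x+\nu^2q^2$ has an eigenbasis of products of a normalized spherical harmonic of degree $m$ and a radial factor. Its eigenvalues $\lambda_{k,m}(\nu)$ increase with $k$ and $m$, and
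$$\lambda_{k,m}(\nu)/\nu\to\mu_{k,m}=1+(4k+2m)/n .$$
As before, the lowest slope is $1$. We verify each input of Sections 3–5.

**Spectral estimates.** Put $\mu=\lambda/\eta$ and $\zeta=\sqrt{\eta/n}\,|x|$. The regular solution of the radial equation is $\phi=\Phi_m(\zeta;\mu)=\zeta^m(1+O(\zeta^2))$, which is entire in $(\zeta,\mu)$. Let $\mathcal W$ be its value at $|x|=1$. The function $\psi=\zeta^{(n-1)/2}\Phi_m$ solves $\psi_{\zeta\zeta}=(\zeta^2-\beta)\psi$, with
$$\beta=n\mu-\big((m+\tfrac n2-1)^2-\tfrac14\big)\zeta^{-2}.$$

Assume the hypotheses of Lemma 3, and $m\le M$. Then $|\beta|\le CM$ on $|\zeta|\ge M$, which contains both good paths. So Step 1 of Lemma 3 applies unchanged. It gives (3) when both $x$ and $x'$ lie in $\mathcal K$, which is the only case used in (10).

Step 3 of Lemma 3 applies with the oscillator on $\mathbb R^n$ restricted to degree $m$, whose spectrum is $\{n\mu_{k,m}\}_k$. It gives part (a) with $\mu_{k,m}$ in place of $\mu_k$. The proof of Lemma 4, with circles of radius $1/n$, then works for each $m\le J$ with uniform constants. Indeed $1\le\mu_{k,m}\le4J$, and the gaps in $k$ equal $4/n$.

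To prove (7) for the radial factors, let $\eta=\nu$ be real. Regard the eigenfunction $\varphi$ as a function of $\sqrt{\nu/n}\,x\in\mathbb R^n$, extended by zero. Then $\|\nabla\varphi\|^2\le nM\|\varphi\|^2$. Its squared norm on a slab of width $2/M$ is at most
$$4M^{-1}\|\varphi\|\|\nabla\varphi\|\le\tfrac12\|\varphi\|^2 .$$
So at least half of the mass lies in $\zeta\ge1/M$. On $[1/M,M]$ we have $|\zeta^2-\beta|\le CM^4$, so Gronwall's lemma gives $|\psi|\le e^{CM^3}|\psi_-(M)|$ there. By Step 1, this bound also holds for $\zeta\ge M$, and $|\psi|\ge|\psi_-(M)|e^{-d(x)\nu-CM^2}$ on $\mathcal K$. As $M^3=\nu^{3/10}$, (7) follows.

Section 5 needs (3) for all $x'\in\Omega$, but only for $m=0$ and $|\mu|\le2$. In that case, by compactness, $\Phi_0$ is bounded on $|\zeta|\le1$, and $|\psi|+|\psi_\zeta|$ is bounded above and below on $|\zeta|=1$. Step 2 of Lemma 3, started from $|\zeta|=1$, then gives its two bounds with $c=1$.

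**Proposition 6.** Take $A_j=\{r\vartheta:r\in A_j',\ \vartheta\in\Gamma_j\}$, where $A_j'$ is a small interval and $\Gamma_j$ a small spherical cap. Take $A_*$ to be a small ball. Put $J=\lceil n(K+1)/\varepsilon\rceil$, and let $v$ contain the modes with $k<J$, $m<J$ and $\nu\ge J^{14}$.

The other modes with $\nu\ge J^{14}$ satisfy $\lambda\ge\min(\lambda_{J,0},\lambda_{0,J})\ge J\nu/n$. So (8) and (9) hold as before.

Inequality (15) on the sphere gives $\|f\|_{L^2(\mathbb S^{n-1})}\le e^{CJ}\|f\|_{L^2(\Gamma_j)}$ for $f$ of degree less than $J$. Therefore each spherical-harmonic component of $v$ satisfies (9) on $(t_1,T)\times A_j'\times B_j$. Steps 2 and 3 of Proposition 6 apply to each component, in the radial variable with measure $r^{n-1}dr$. Summing over the $O(J^{n-1})$ components changes only $Q$.

**Proposition 7.** Step 1 is unchanged, with gradients in place of derivatives.

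For (18) we use the standard observability estimate for uniformly parabolic equations. It follows from the Carleman inequality of [FI], with the dependence on time tracked as in [FZ]. For a fixed smooth elliptic operator on a compact connected manifold with Dirichlet boundary, and a fixed nonempty open observation set, the observability constant in time $t'\le1$ is at most $Ce^{C/t'}$. This is uniform over added potentials bounded by $1$.

By the four-square theorem, choose $j\in\mathbb Z^4$ with $|j|^2=\lfloor\nu^2\rfloor$. On $\Omega\times\mathbb T^4_z$, the function $e^{ij\cdot z-|j|^2t}e^{-tH_\nu}h$ is annihilated by
$$\partial_t-\Delta_x-(1+q^2)\Delta_z+(\nu^2-|j|^2)q^2 .$$
Observe it from $A_*\times\mathbb T^4$ in time $t'=\min(\varepsilon,1/\nu)$. Since $|j|^2t'\le\nu$ and $1/t'\le\nu+1/\varepsilon$, we obtain (18).

With these inputs, the iteration in Section 4 and the argument of Section 5 apply without change. This proves Theorem 1 in setting (B). ∎

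## References

- [ABM] D. Allonsius, F. Boyer, M. Morancey, *Analysis of the null controllability of degenerate parabolic systems of Grushin type via the moments method*, J. Evol. Equ. 21 (2021), 4799–4843.
- [BCG] K. Beauchard, P. Cannarsa, R. Guglielmi, *Null controllability of Grushin-type operators in dimension two*, J. Eur. Math. Soc. 16 (2014).
- [BDE] K. Beauchard, J. Dardé, S. Ervedoza, *Minimal time issues for the observability of Grushin-type equations*, Ann. Inst. Fourier 70 (2020).
- [BMM] K. Beauchard, L. Miller, M. Morancey, *2D Grushin-type equations: minimal time and null controllable data*, J. Differential Equations 259 (2015), 5813–5845.
- [BHT] V. Boulard, A. Hayat, E. Trélat, *Minimal time for heat observability on almost-Riemannian surfaces*, arXiv:2610.16568.
- [DKR] J. Dardé, A. Koenig, J. Royer, *Null-controllability properties of the generalized two-dimensional Baouendi–Grushin equation with non-rectangular control sets*, Ann. H. Lebesgue 6 (2023), 1479–1522.
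- [DT] Dardé and Trabut, 2026; result as quoted in [V] and [HWY].
- [DK] M. Duprez, A. Koenig, *Control of the Grushin equation: non-rectangular control region and minimal time*, ESAIM Control Optim. Calc. Var. 26 (2020), 3.
- [FZ] E. Fernández-Cara, E. Zuazua, *The cost of approximate controllability for heat equations: the linear case*, Adv. Differential Equations 5 (2000).
- [FI] A. Fursikov, O. Imanuvilov, *Controllability of Evolution Equations*, Lecture Notes Series 34, Seoul National University, 1996.
- [HWY] S. Huang, G. Wang, J. Yu, *Observability and stabilizability for Grushin-type parabolic equations in the whole space*, arXiv:2611.05821.
- [K] A. Koenig, *Non-null-controllability of the Grushin operator in 2D*, C. R. Math. 355 (2017).
- [LL] C. Laurent, M. Léautaud, *Uniform observation of semiclassical Schrödinger eigenfunctions on an interval*, arXiv:2203.03271.
- [LR] G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995).
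- [LRL] J. Le Rousseau, G. Lebeau, *On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations*, ESAIM Control Optim. Calc. Var. 18 (2012).
- [M] L. Miller, *A direct Lebeau–Robbiano strategy for the observability of heat-like semigroups*, Discrete Contin. Dyn. Syst. Ser. B 14 (2010).
- [S] B. Simon, *Semiclassical analysis of low lying eigenvalues. I*, Ann. Inst. H. Poincaré Sect. A 38 (1983).
- [V] R. Vanlaere, *Minimal time of null-controllability of the multi-dimensional singular Grushin equation*, arXiv:2611.19661.
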